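\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}

\title{A short proof of the separability of abelian double cosets in hyperbolic $3$-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hamilton, Wilton and Zalesskii proved that double cosets of abelian subgroups are separable in the fundamental group of a finite-volume hyperbolic $3$-orbifold. We give a short proof that treats all abelian subgroups at once. A direct sum of finitely many Dehn filling representations turns the double coset into an orbit of a group of diagonal matrices. Such an orbit is closed by Chevalley's theorem on units, whose proof we include. The work of Agol and Wise is not used.
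\end{abstract}

\section{Introduction}

The cosets of the finite-index subgroups of a group $\Gamma$ form a basis for its \emph{profinite topology}. If $\Gamma$ is the fundamental group of a manifold, this topology records what can be detected in finite covers.

\begin{definition}
A subset $X\subset\Gamma$ is \emph{separable} if it is profinitely closed, that is, if each element outside $X$ stays outside the image of $X$ in some finite quotient of $\Gamma$. A group whose conjugacy classes are all separable is called \emph{conjugacy separable}.
\end{definition}

The purpose of this paper is to simplify the proof of the theorem of Hamilton, Wilton and Zalesskii \cite{HWZ} on double cosets, stated as Theorem~\ref{main} below. We first recall why it was needed.

\subsection{Conjugacy separability}

Wilton and Zalesskii \cite{WZ} found a criterion for the fundamental group of a graph of groups to be conjugacy separable, and applied it to graph manifolds. In \cite{HWZ} the criterion was verified for torus decompositions with hyperbolic pieces. Together with the work of Agol and Wise, this showed that all compact orientable $3$-manifolds have conjugacy separable fundamental groups. Most of the effort in \cite{HWZ} goes into one hypothesis of the criterion: the separability of double cosets of cusp subgroups.

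\subsection{Double-coset separability}

That hypothesis is a special case of the following result.

\begin{theorem}[{\cite[Theorems 1.4 and 3.2]{HWZ}}]\label{main}
Suppose that the hyperbolic $3$-orbifold $\HH/\Gamma$ has finite volume. Then $HgK$ is separable in $\Gamma$ for all abelian subgroups $H,K\leq\Gamma$ and all $g\in\Gamma$.
\end{theorem}

The original proof first uses the separability of abelian subgroups to make $H$ and $K$ maximal in a suitable sense. It then considers five cases, one of which is referred to an earlier paper. It quotes two multiplicative theorems on finite quotients of rings and proves a third, additive, one. The hardest case, that of two cusp subgroups, compares congruences in $\Gamma$ with congruences in a Dehn filling.

Much more is now known. Minasyan and Mineh \cite{MM} showed that every product of finitely many finitely generated subgroups of a finitely generated Kleinian group is separable. Groves and Manning \cite{GM} separated double cosets in certain relatively hyperbolic groups by using group-theoretic Dehn filling to reduce to a theorem of Minasyan \cite{Mi}. These routes to Theorem~\ref{main} depend on the Agol--Wise theory, and on substantial further arguments in relatively hyperbolic groups.

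Our proof has two steps. Let $\Gamma\leq\PSL(2,\C)$ be torsion free and let $\gamma\notin HK$.
\begin{enumerate}
\item By minimizing a rank, we find finitely many closed Dehn fillings that together distinguish $\gamma$ from $HK$. In the direct sum of the corresponding representations, $H$ and $K$ are diagonalizable.
\item Multiplying a matrix on both sides by diagonal matrices only rescales its entries. So the image of $HK$ can be viewed as a single coset in a finitely generated abelian group of tuples of units, where Chevalley's theorem \cite{Ch} applies.
\end{enumerate}
There is no division according to the types or ranks of $H$ and $K$, and no computation with parabolic matrices. The separability of abelian subgroups is a consequence rather than an input. The results we quote are classical: Selberg's Lemma, the algebraicity of lattices, Thurston's Dehn Surgery Theorem, Dirichlet's Unit Theorem and a weak form of the Tchebotarev Density Theorem.

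Several of the ideas come from earlier work. The rescaling of entries appears, for two cyclic loxodromic groups, in Case~1 of the proof in \cite{HWZ}, and Case~3 there uses a filling to make one cusp subgroup loxodromic. Hamilton \cite{Ha} later extended the closed case of Theorem~\ref{main} to cocompact lattices in linear semisimple groups of rank one. Chevalley's theorem has been applied to separability questions by Formanek \cite{Fo}, Alperin and Farb \cite{AF} and Tsouvalas \cite{Ts}. The last of these separates unipotent-free abelian subgroups of linear groups, and Proposition~\ref{diagonal} is a double-coset statement in the same spirit. What we add is the reduction of the whole theorem to that one statement, by means of Lemma~\ref{rank}.

\subsection{An outline}

Section~\ref{algebra} contains the number theory and the second step above. Section~\ref{doublecosets} contains the first step and completes the proof of Theorem~\ref{main}. Section~\ref{conjugacy}, which is not needed for that proof, recovers the other properties of cusp subgroups established in \cite{HWZ} for the application to conjugacy separability.

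\section{Algebraic preliminaries}\label{algebra}

\begin{notation}
Throughout, $R$ denotes a ring $\mathcal{O}_F[1/s]$, where $\mathcal{O}_F$ is the ring of integers of a number field $F$ and $s$ is a positive integer. We write $w$ for the number of roots of unity in $F$, and $\mu_n$ for the group of $n$th roots of unity in $\Qbar$.
\end{notation}

Any finite set of algebraic numbers lies in such a ring. The ring $R$ is integrally closed, and $R/I$ is finite for each non-zero ideal $I$. We use two standard theorems; see \cite{Ne}.
\begin{itemize}
\item (Dirichlet) The group $R^\times$ is finitely generated.
\item (Tchebotarev) A Galois extension of number fields in which all but finitely many primes split completely is trivial.
\end{itemize}

The next two results are classical, and we prove them so that the reader can see all the number theory involved. The lemma goes back to Schinzel \cite{Sc}. The second half of its proof is a known argument for his theorem on abelian binomials, associated with W\'ojcik, Lenstra and Stevenhagen.

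\begin{lemma}\label{powers}
If $x\in R^\times$ is an $n$th power modulo every maximal ideal of $R$, then $x^w=z^n$ for some $z\in R^\times$.
\end{lemma}

\begin{proof}
Let $L=F(\mu_n)$ and choose $y\in\Qbar$ with $y^n=x$. If a prime of $L$ does not divide $sn$, then its residue field contains $n$ distinct $n$th roots of unity and a non-zero root of $T^n-x$. So $T^n-x$ has $n$ distinct roots there, and the prime splits completely in the Galois extension $L(y)/L$. By Tchebotarev's theorem, $y\in L$.

The group $G=\mathrm{Gal}(L/F)$ is abelian, and each $\sigma\in G$ acts on $\mu_n$ by $\zeta\mapsto\zeta^{a_\sigma}$ for some integer $a_\sigma$. For $\tau\in G$ we have $\tau(y)/y\in\mu_n$, so
\[
\frac{\tau(\sigma (y))}{\sigma (y)}=\sigma\Big(\frac{\tau (y)}{y}\Big)=\frac{\tau(y^{a_\sigma})}{y^{a_\sigma}}.
\]
Thus $y^{a_\sigma}/\sigma(y)$ is fixed by every $\tau$, and lies in $F$. Its $n$th power is $x^{a_\sigma-1}$. Hence $x^d$ is an $n$th power in $F$, where $d$ is the greatest common divisor of $n$ and all the $a_\sigma-1$. Since $G$ fixes $\mu_d$ pointwise, $\mu_d\subset F$ and $d$ divides $w$. So $x^w=z^n$ with $z\in F$, and $z^{\pm1}\in R$ because $R$ is integrally closed.
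\end{proof}

\begin{theorem}[Chevalley \cite{Ch}]\label{chevalley}
For each $m\geq1$ there is a product $I$ of distinct maximal ideals of $R$ such that every $x\in R^\times$ with $x\equiv1\pmod I$ is an $m$th power in $R^\times$.
\end{theorem}

\begin{proof}
Fix a maximal ideal $\qq$ not containing $w$, so that the roots of unity in $F$ are distinct modulo $\qq$. Put $q=|(R/\qq)^\times|$ and $n=wqm$. For each class in the finite group $R^\times/(R^\times)^n$, choose a maximal ideal modulo which its members are not $n$th powers, if there is one. Let $I$ be the intersection of $\qq$ and the chosen ideals.

A unit $x\equiv1\pmod I$ is an $n$th power modulo each chosen ideal, and therefore modulo every maximal ideal. By Lemma~\ref{powers}, $x^w=z^{wqm}$ with $z\in R^\times$. Then $xz^{-qm}$ is a root of unity congruent to $1$ modulo $\qq$, so $x=z^{qm}$.
\end{proof}

A subgroup of $\GL(n,\Qbar)$ is \emph{diagonalizable} if it is conjugate to a group of diagonal matrices. This holds for every abelian group of diagonalizable matrices.

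\begin{proposition}\label{diagonal}
Let $\Lambda\leq\GL(n,\Qbar)$ be finitely generated, and let $H$ and $K$ be diagonalizable subgroups of $\Lambda$. Then $HK$ is separable in $\Lambda$.
\end{proposition}

\begin{proof}
Let $\gamma\in\Lambda-HK$. Choose $a,b\in\GL(n,\Qbar)$ such that $aHa^{-1}$ and $b^{-1}Kb$ are diagonal, and put $u=a\gamma b$ and $v=ab$. Take $R$ so large that $\GL(n,R)$ contains $\Lambda$, $a$ and $b$, and that all non-zero entries of $u$ and $v$ are units. It suffices to find a non-zero ideal $I$ modulo which $u$ is congruent to no element of $aHKb$. For then the map from $\Lambda$ to the finite group $\GL(n,R/I)$ separates $\gamma$ from $HK$.

The diagonal entries of $aha^{-1}$ and $b^{-1}kb$ define homomorphisms $\lambda_i\colon H\to R^\times$ and $\nu_j\colon K\to R^\times$. Since $ahkb=(aha^{-1})\,v\,(b^{-1}kb)$, we have
\begin{equation}\label{entries}
(ahkb)_{ij}=\lambda_i(h)\,\nu_j(k)\,v_{ij}.
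\end{equation}
Let $J=\{(i,j)\mid v_{ij}\neq0\}$. Every matrix in $aHKb$ has units in the positions $J$ and zeros elsewhere. If $u$ has a different pattern of units and zeros, then any maximal ideal will serve as $I$.

Otherwise, we may regard $u$ and all elements of $aHKb$ as members of the finitely generated abelian group $A=(R^\times)^J$, with entrywise multiplication. By \eqref{entries}, $aHKb$ is the coset $\Delta v$, where $\Delta$ is the image of the homomorphism
\[
H\times K\to A,\qquad (h,k)\mapsto\big(\lambda_i(h)\nu_j(k)\big)_{(i,j)\in J}.
\]
The class of $u/v$ in $A/\Delta$ is non-trivial, so for some $m\geq1$ it is not an $m$th power in $A/\Delta$. Take $I$ from Theorem~\ref{chevalley}. If $u\equiv\delta v\pmod I$ with $\delta\in\Delta$, then each coordinate of $u/(\delta v)\in A$ is an $m$th power, contrary to the choice of $m$.
\end{proof}

\section{Proof of double-coset separability}\label{doublecosets}

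We recall some standard facts; see \cite[Chapters 1 and 3]{MR}. A lattice in $\mathrm{Isom}(\HH)$ is finitely generated. By Selberg's Lemma it has a torsion-free normal subgroup of finite index contained in $\PSL(2,\C)$. If $\Gamma$ is a torsion-free lattice in $\PSL(2,\C)$, then its abelian subgroups are free abelian of rank at most two, and by rigidity $\Gamma$ is conjugate into $\PSL(2,\Qbar)$. If $\Gamma$ is also cocompact, then its non-trivial elements are loxodromic.

We use the Hyperbolic Dehn Surgery Theorem in the following form, obtained by filling all the cusps along slopes that tend to infinity. See \cite[Section 5.8]{Th} or \cite[Sections E.5 and E.6]{BP}.

\begin{theorem}[Thurston]\label{thurston}
Let $\Gamma$ be a torsion-free lattice in $\PSL(2,\C)$. The inclusion of $\Gamma$ is a pointwise limit of homomorphisms $\Gamma\to\PSL(2,\C)$ whose images are torsion-free cocompact lattices.
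\end{theorem}

If $\Gamma$ is already cocompact, one takes the constant sequence. We need only two features of these quotients.

\begin{definition}
A representation $\phi\colon\Gamma\to\GL(n,\Qbar)$ is \emph{admissible} if
\begin{enumerate}
\item every element of $\phi(\Gamma)$ is diagonalizable, and
\item roots are unique in $\phi(\Gamma)$: if $x,y\in\phi(\Gamma)$ and $x^m=y^m$ with $m\geq1$, then $x=y$.
\end{enumerate}
\end{definition}

Both conditions can be checked block by block, so a direct sum of two admissible representations is admissible. In the next two lemmas, $\Gamma$ is a torsion-free lattice in $\PSL(2,\C)$.

\begin{lemma}\label{residual}
For each $\gamma\in\Gamma-\{1\}$ there is an admissible $\phi$ with $\phi(\gamma)\neq1$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thurston}, $\gamma$ survives in a quotient $\Lambda$ of $\Gamma$ which is a torsion-free cocompact lattice. Conjugate $\Lambda$ into $\PSL(2,\Qbar)$. The adjoint representation embeds $\Lambda$ in $\GL(3,\Qbar)$ and sends loxodromic elements to diagonalizable matrices.

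Suppose that $x^m=y^m$ in $\Lambda$. If this element is trivial, then $x=y=1$. If not, then $x$ and $y$ are loxodromic with the same pair of fixed points, so they commute. Then $(xy^{-1})^m=1$, and again $x=y$.
\end{proof}

\begin{lemma}\label{rank}
Let $H,K\leq\Gamma$ be abelian and let $\gamma\in\Gamma-HK$. There is an admissible $\rho$ with $\rho(\gamma)\notin\rho(HK)$.
\end{lemma}

\begin{proof}
For admissible $\phi$, consider the subgroup
\[
S_\phi=\{(h,k)\in H\times K\mid\phi(h)=\phi(k)\}
\]
of the finitely generated abelian group $H\times K$. By uniqueness of roots, $(H\times K)/S_\phi$ is torsion free. Choose $\phi$ so that the rank of $S_\phi$ is as small as possible.

If $\psi$ is admissible, then $S_{\phi\oplus\psi}=S_\phi\cap S_\psi$ has the same rank as $S_\phi$. So $S_\phi/S_{\phi\oplus\psi}$ is both finite and torsion free, and hence $S_\phi\subset S_\psi$. As this holds for every $\psi$, Lemma~\ref{residual} shows that $h=k$ whenever $(h,k)\in S_\phi$. It follows that $\phi$ is injective on the set $HK$. Indeed, if $\phi(h_1k_1)=\phi(h_2k_2)$, then $(h_2^{-1}h_1,\,k_2k_1^{-1})\in S_\phi$, and so $h_1k_1=h_2k_2$.

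Thus at most one $x\in HK$ satisfies $\phi(x)=\phi(\gamma)$. If there is none, take $\rho=\phi$. If there is one, then $x\neq\gamma$, and Lemma~\ref{residual} gives an admissible $\psi$ with $\psi(x)\neq\psi(\gamma)$. Take $\rho=\phi\oplus\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Gamma_0\leq\PSL(2,\C)$ be a torsion-free normal subgroup of finite index in $\Gamma$. Put $H_0=g^{-1}Hg\cap\Gamma_0$ and $K_0=K\cap\Gamma_0$. Then $HgK=g\,(g^{-1}Hg)K$ is a finite union of two-sided translates of $H_0K_0$. Translations are homeomorphisms of the profinite topology, and separable subsets of $\Gamma_0$ are separable in $\Gamma$. So we may assume that $\Gamma=\Gamma_0$ and $g=1$.

Let $\gamma\in\Gamma-HK$, and take $\rho$ from Lemma~\ref{rank}. The groups $\rho(H)$ and $\rho(K)$ are abelian and consist of diagonalizable matrices, so each is diagonalizable. By Proposition~\ref{diagonal}, some finite quotient of $\rho(\Gamma)$ separates $\rho(\gamma)$ from $\rho(H)\rho(K)$. This finite quotient of $\Gamma$ separates $\gamma$ from $HK$.
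\end{proof}

\section{Application to conjugacy separability}\label{conjugacy}

To apply the criterion of \cite{WZ}, three properties of cusp subgroups are established in \cite[Lemmas 4.4, 4.5 and 4.7]{HWZ}. The first is a case of Theorem~\ref{main}. We show that the other two require no number theory beyond Section~\ref{algebra}. The argument follows \cite{HWZ} closely, with Theorem~\ref{chevalley} in place of the theorem on multiplicative orders quoted there. The rest of the deduction of conjugacy separability, which concerns graphs of groups and Seifert-fibered pieces, is unchanged, and we do not repeat it.

Bars denote closures in the profinite completion $\widehat\Gamma$. If $P\leq\Gamma$ is abelian, then all its finite-index subgroups are separable by Theorem~\ref{main}, so $\overline P=\widehat P$.

\begin{proposition}
Let $P$ and $Q$ be maximal parabolic subgroups of a torsion-free lattice $\Gamma\leq\PSL(2,\C)$.
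\begin{enumerate}
\item If $\gamma\in\Gamma$ is not conjugate into $Q$, then the same is true of their images in some finite quotient of $\Gamma$.
\item Let $g\in\widehat\Gamma$. If $P$ and $Q$ are not conjugate in $\Gamma$, or if $P=Q$ and $g\notin\overline P$, then $\overline P\cap g\overline Qg^{-1}=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Here we use the Dehn Surgery Theorem for a single cusp. For all but finitely many slopes on that cusp, filling gives a map from $\Gamma$ onto a torsion-free lattice. The group of the filled cusp, modulo the slope, maps isomorphically onto an infinite cyclic loxodromic group, and the other cusp groups remain parabolic. Using the adjoint representation, we regard each of these lattices, and $\Gamma$ itself, as a subgroup of some $\GL(3,R)$. Parabolic elements are then unipotent, and loxodromic elements have an eigenvalue of infinite order.

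(1) If $\gamma$ is parabolic, its cusp is not that of $Q$, and we fill it along a slope that does not kill $\gamma$. If $\gamma$ is loxodromic, we do not fill. In both cases $Q$ is unipotent, while the characteristic polynomial of $\gamma$ is not $(T-1)^3$. This remains true modulo a suitable maximal ideal of $R$.

(2) Suppose first that $P$ and $Q$ are not conjugate, and let $1\neq\alpha\in\overline P=\widehat P$. Fillings of the cusp of $P$ along two different slopes give maps $P\to\Z$ which jointly embed $P$ in $\Z^2$, and hence $\widehat P$ in $\widehat\Z^2$. Use one of them under which $\alpha$ has image $t\neq0$ in $\widehat\Z$, and choose $m$ with $t\notin m\widehat\Z$. After enlarging $R$, the generator of the image of $P$ is diagonalizable in $\GL(3,R)$, with an eigenvalue $\lambda\in R^\times$ of infinite order.

Let $f$ be the order of the torsion subgroup of $R^\times/\langle\lambda\rangle$. Then $\langle\lambda\rangle\cap(R^\times)^{fm}\subset\langle\lambda^m\rangle$. Theorem~\ref{chevalley}, applied to $fm$, therefore gives a product $I$ of distinct maximal ideals modulo which the order of $\lambda$ is divisible by $m$. So $\lambda^t\neq1$ in $R/I$, and hence in $R/\pp$ for some maximal ideal $\pp\supset I$. In $\GL(3,R/\pp)$ the image of $\alpha$ is not unipotent, whereas that of $g\overline Qg^{-1}$ is. Thus $\alpha\notin g\overline Qg^{-1}$.

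Now suppose that $P=Q$ and $g\notin\overline P$. Choose a finite-index normal subgroup $\Gamma_0$ with $g\notin\overline{\Gamma_0}P$, and write $g=g_0\gamma$ with $g_0\in\overline{\Gamma_0}=\widehat{\Gamma_0}$ and $\gamma\in\Gamma-\Gamma_0P$. The normalizer of $P_0=P\cap\Gamma_0$ in $\Gamma$ is $P$, so the maximal parabolic subgroups $P_0$ and $\gamma P_0\gamma^{-1}$ of $\Gamma_0$ are not conjugate in $\Gamma_0$. By the first case, $\overline{P_0}\cap g\overline{P_0}g^{-1}=1$. Hence $\overline P\cap g\overline Pg^{-1}$ is a finite subgroup of $\overline P\cong\widehat\Z^2$, and is trivial.
\end{proof}

\end{document}
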